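\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CH}{\mathcal H}
\newcommand{\GS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\begin{document}

\title[Szeg\H o formulas on sets of finite perimeter]{Szeg\H o formulas for truncated Wiener--Hopf operators on sets of finite perimeter}
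\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Szeg\H o formula for multi-dimensional truncated Wiener--Hopf operators with symbols of finite smoothness and test functions with one derivative in a weak Lebesgue space, and we characterize the sets for which it holds. For singularities of type $|t|^\gamma$, all sets of finite perimeter are admissible if and only if $\gamma\ge 1-1/d$. Lipschitz regions are admissible for every $\gamma>0$. The smoothness and decay exponents of the symbol cannot be lowered.

The same threshold $1-1/d$ governs the area law for the R\'enyi entanglement entropy of free fermions at positive temperature.
\end{abstract}

\maketitle

\section{Introduction}

Let $a$ be a bounded real function on $\R^d$, $d\ge2$, and put $\op_\alpha(a)=a(-i\alpha^{-1}\nabla)$, $\alpha>0$. A measurable set $\Lambda\subset\R^d$ with indicator $\chi_\Lambda$ defines the truncated Wiener--Hopf operator $W_\alpha(a;\Lambda)=\chi_\Lambda\op_\alpha(a)\chi_\Lambda$. For a test function $f$ put
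\[
D_\alpha(a,\Lambda;f)=\chi_\Lambda f\big(W_\alpha(a;\Lambda)\big)\chi_\Lambda-W_\alpha(f\circ a;\Lambda).
\]
This operator is unitarily equivalent to $D_1(a,\alpha\Lambda;f)$. We ask for which $a$, $\Lambda$ and $f$ it obeys the Szeg\H o formula
\begin{equation}\label{szego}
\tr D_\alpha(a,\Lambda;f)=\alpha^{d-1}\big(\CB_d(a,\partial\Lambda;f)+o(1)\big),\quad\alpha\to\infty,
\end{equation}
with the coefficient defined in \eqref{Bd}.

For smooth data \eqref{szego} is classical, see H.~Widom \cite{W80,W85} and the references there. The closest earlier result is due to A.~V.~Sobolev \cite[Theorem 2.3]{S18}, who proved \eqref{szego} under three assumptions. First, $f$ is $C^2$ outside a finite set, and near each point $z$ of that set
\begin{equation}\label{sobf}
|f^{(k)}(t)|\lesssim|t-z|^{\gamma-k},\quad k=0,1,2,
\end{equation}
with some $\gamma>0$. Second, $|\nabla^ma(\xi)|\lesssim\langle\xi\rangle^{-\beta}$ for all $m$, where $\beta>d/\min\{\gamma,1\}$. Third, $\Lambda$ is a piece-wise $C^1$ Lipschitz region which is bounded or has bounded complement. Matrix symbols with point singularities were later treated in \cite{FLS}, again for piece-wise $C^1$ regions.

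Rough sets have been studied when $a$ is an indicator function, in which case the trace has order $\alpha^{d-1}\log\alpha$. Fournais, Dam Larsen, Seiringer and Solovej obtained those asymptotics for polynomials $f$ and sets of finite perimeter; we rely on the account in \cite[Sect.~1]{KL}. Kulikov and Dam Larsen \cite{KL} reached very rough $f$ when one set is a finite union of parallelepipeds and the boundary of the other has finite upper Minkowski content. See also \cite{HIM}.

We weaken all three of Sobolev's assumptions. For $0<\gamma<1$ we require:

-- of $f$, only that $f'$ belong to weak $L^{1/(1-\gamma)}$;

-- of $a$, only $s>1/\gamma$ derivatives in $L^2$;

-- of $\Lambda$, a condition which is necessary and sufficient. It reduces to finiteness of the perimeter exactly when $\gamma\ge1-1/d$.

\noindent
For $f\in C^\gamma$, $1<\gamma\le2$, we allow every set of finite perimeter and symbols in $W^{1/\gamma,\gamma}$.

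Some points remain open.
\begin{enumerate}
\item For $\gamma<1$ we do not settle the case $s=1/\gamma$, nor whether $L^2$ can be replaced by a larger space.
\item If $|\Lambda|=\infty$, we prove that $D_\alpha$ is trace class only under extra assumptions, which include Sobolev's. Otherwise we use a regularized trace.
\item We treat scalar symbols only, and give no rate in \eqref{szego}.
\end{enumerate}

As in \cite{S18}, we prove \eqref{szego} for polynomials and then close the asymptotics with an a priori bound. The first step uses known ideas, and for smooth symbols we claim no novelty for it. The bound rests on two new operator inequalities. Theorem \ref{abs} shows that, for a self-adjoint $A$ and a projection $P$,
\[
\big|\tr\big(Pf(PAP)P-Pf(A)P\big)\big|\le C_\sigma\|f'\|_{L^{1/(1-\sigma)}}\|[A,P]\|_\sigma^\sigma,\quad0<\sigma<1.
\]
Earlier bounds of this kind, by Laptev and Safarov \cite{LS} and by Sobolev \cite{S17}, need two derivatives of $f$. Lemma \ref{holes} controls the parts of $\Lambda$ and of its complement that are much finer than the wavelength $\alpha^{-1}$.

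Sect.~2 states the results and Sect.~3 studies the coefficient $\CB_d$. The operator inequalities are proved in Sect.~4 and applied to Wiener--Hopf operators in Sect.~5. Polynomials are treated in Sect.~6. Sect.~7 completes the proof of \eqref{szego}, and Sect.~8 deals with sharpness.

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the relevant parameters, in particular of $\alpha$ and of matrix sizes. Further, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $B(x,r)$ is an open ball, and $C_n=n+[0,1)^d$ for $n\in\Z^d$. The (quasi-)norm of the Schatten class $\GS_q$ is $\|\cdot\|_q$. Recall that $\|\cdot\|_q^q$ is subadditive for $q\le1$.

\section{Main results}

\subsection{The sets}
The set $\Lambda$ has finite perimeter if $\nabla\chi_\Lambda$ is a finite measure. Then $\nabla\chi_\Lambda=-\mathbf n\,dS$, where $S$ is the area measure on the reduced boundary and $\mathbf n$ is the outer normal, and $\Per(\Lambda)=S(\R^d)$. We use the following facts, see \cite{M}. Either $\Lambda$ or its complement has finite measure. One has $|\Lambda\triangle(\Lambda+z)|\le|z|\Per(\Lambda)$. For every open ball or cube $B$,
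\begin{equation}\label{iso}
\min\{|B\cap\Lambda|,|B\setminus\Lambda|\}^{1-1/d}\lesssim S(B).
\end{equation}
Put
\[
m_r(x)=r^{-d}\min\{|B(x,r)\cap\Lambda|,\,|B(x,r)\setminus\Lambda|\}.
\]
The next condition depends on a number $\gamma\in(0,1)$.

\begin{cond}\label{G}
The set $\Lambda$ has finite perimeter, and
\[
\lim_{\eps\to0}\limsup_{r\to0}\frac1r\int_{\R^d}\min\{m_r(x),\eps\}^\gamma\,dx=0.
\]
\end{cond}

\begin{lem}\label{auto}
A set of finite perimeter satisfies Condition \ref{G} for all $\gamma\ge1-1/d$. It does so for all $\gamma>0$ if the $r$-neighbourhood of $\partial\Lambda$ has measure $O(r)$, for instance if $\partial\Lambda$ is compact and Lipschitz.
\end{lem}

\subsection{The main result}
Following \cite{W82,S18}, define
\begin{gather}
U(s_1,s_2;f)=\int_0^1\frac{f((1-\theta)s_1+\theta s_2)-(1-\theta)f(s_1)-\theta f(s_2)}{\theta(1-\theta)}\,d\theta,\notag\\
\CA_d(a,e;f)=\frac1{8\pi^2}\lim_{\eps\downarrow0}\int_{\R^d}\int_{|t|>\eps}\frac{U(a(\xi),a(\xi+te);f)}{t^2}\,dt\,d\xi,\quad|e|=1,\notag\\
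\CB_d(a,\partial\Lambda;f)=(2\pi)^{1-d}\int\CA_d(a,\mathbf n;f)\,dS.\label{Bd}
\end{gather}
Only the values of $f$ on a compact interval $I$ containing $0$ and the range of $a$ matter. We therefore regard $f$ as cut off far from $I$. In the proofs, norms of $f$ are taken over $I$. Constants contribute nothing to either side of \eqref{szego}, so we may assume $f(0)=0$ when convenient.

For absolutely continuous $f$ and $0<\gamma<1$ let
\[
N_\gamma(f)=\sup_{0<|E|<\infty}|E|^{-\gamma}\int_E|f'(t)|\,dt.
\]
This is finite exactly when $f'$ is in weak $L^{1/(1-\gamma)}$. Examples are the functions satisfying \eqref{sobf}, all Lipschitz functions, and all $f$ with $f'\in L^{1/(1-\gamma)}$.

Under our assumptions $D_\alpha$ is trace class for $f\in C^\infty$. For other $f$ we put
\[
\Tr D_\alpha(a,\Lambda;f)=\lim_{\delta\to0}\tr D_\alpha(a,\Lambda;f*\varphi_\delta),
\]
where $\varphi_\delta$ is a standard mollifier.

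\begin{thm}\label{main}
Let $0<\gamma<1$, and let $a$ be a bounded real function such that
\begin{equation}\label{sym}
\|a\|_{H^s(B(\xi,1))}\lesssim\langle\xi\rangle^{-\beta},\quad\xi\in\R^d,\qquad s>1/\gamma,\quad\beta>d/\gamma.
\end{equation}
Suppose that $N_\gamma(f)<\infty$ and that $\Lambda$ satisfies Condition \ref{G}. Then $\Tr D_\alpha$ and $\CB_d$ exist, and
\begin{equation}\label{lim}
\lim_{\alpha\to\infty}\alpha^{1-d}\Tr D_\alpha(a,\Lambda;f)=\CB_d(a,\partial\Lambda;f).
\end{equation}
The convergence is uniform in symbols with a common bound on $\|a\|_{L^\infty}$ and a common constant in \eqref{sym}. The operator $D_\alpha$ is trace class, and $\Tr D_\alpha=\tr D_\alpha$, in each of the following cases:
\begin{enumerate}
\item[(a)] $|\Lambda|<\infty$;
\item[(b)] $\R^d\setminus\Lambda$ is bounded, and $f$ is $C^2$ outside a finite set, near which \eqref{sobf} holds.
\end{enumerate}
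\end{thm}

By Lemma \ref{auto} this contains \cite[Theorem 2.3]{S18}. If \eqref{sobf} holds with an exponent $\ge1$, take $\gamma\in(d/\beta,1)$.

Smoother test functions allow rougher symbols. Put
\[
[a]_\gamma^\gamma=\iint\frac{|a(\xi)-a(\eta)|^\gamma}{|\xi-\eta|^{d+1}}\,d\xi\,d\eta.
\]
For $1<\gamma<2$ the class $C^\gamma$ consists of the functions whose derivative is H\"older of order $\gamma-1$.

\begin{thm}\label{main2}
Let $1<\gamma\le2$ and $f\in C^\gamma$. Let $a\in L^2\cap L^\infty$ be real with $[a]_\gamma<\infty$. Then \eqref{lim} holds for every set of finite perimeter. If $|\Lambda|<\infty$ and $a\in L^1$, then $D_\alpha$ is trace class and $\Tr D_\alpha=\tr D_\alpha$.
\end{thm}

The next theorem shows that the assumptions on $\Lambda$ are necessary. The operators in it are sign-definite, so their traces make sense in $[-\infty,\infty]$.

\begin{thm}\label{nec}
Let $a\in C_0^\infty$, $0\le a\le1$, and $a=1$ on some ball. Let $\Lambda$ be measurable.
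\begin{enumerate}
\item[(i)] If $\tr D_\alpha(a,\Lambda;t^2)=O(\alpha^{d-1})$, then $\Per(\Lambda)<\infty$.
\item[(ii)] Let $\Per(\Lambda)<\infty$, $0<\gamma<1$ and $f(t)=t^\gamma+(1-t)^\gamma$. Then \eqref{szego} holds if and only if $\Lambda$ satisfies Condition \ref{G}.
\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(i)] There is a bounded open set $\Lambda$ of finite perimeter such that
\[
\limsup_{\alpha\to\infty}\alpha^{1-d}\tr D_\alpha(a,\Lambda;t^\gamma)=\infty
\]
for every $\gamma\in(0,1-1/d)$ and every non-zero Schwartz symbol with $0\le a\le1$.
\item[(ii)] Let $0<\gamma<1$ and $s<1/\gamma$. There are a compactly supported symbol $a\in H^s$, and a symbol with $|\nabla^ma|\lesssim\langle\xi\rangle^{-d/\gamma}$ for all $m$, both with $0\le a\le1$, for which $\alpha^{1-d}\tr D_\alpha(a,\Lambda;t^\gamma)\to\infty$ whenever $0<\Per(\Lambda)<\infty$.
\item[(iii)] Let $\Lambda=(0,1)^d$ and $0<\theta<1$. There are $a\in C_0^\infty$ and a function $f$, H\"older of order $\theta$, such that $\alpha^{1-d}\tr D_\alpha(a,\Lambda;f)$ is unbounded as $\alpha\to\infty$.
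\end{enumerate}
\end{thm}

Thus H\"older continuity of $f$ is not enough. Neither is $f'\in L^1$. For the concave function $f(t)=1/\log(e^2/t)$ on $[0,1]$ one has $U(0,t;f)=\infty$ for $t>0$, so $\CA_d=\infty$ for every non-zero $a\in C_0^\infty$ with $0\le a\le1$.

\subsection{Entanglement entropy}
Let $a=(1+e^{(h-\mu)/T})^{-1}$ with fixed $T>0$ and $\mu\in\R$, and assume that the Hamiltonian $h$ makes $a$ a Schwartz function. On $[0,1]$ let
\[
\eta_\gamma(t)=\frac{\log(t^\gamma+(1-t)^\gamma)}{1-\gamma},\quad\gamma\ne1,\qquad\eta_1(t)=-t\log t-(1-t)\log(1-t),
\]
and let $\eta_\gamma=0$ elsewhere. The R\'enyi entanglement entropy studied in \cite{LSS,S18} is
\[
\mathrm H_\gamma(\Lambda)=\tr D_1(a,\Lambda;\eta_\gamma)+\tr D_1(a,\R^d\setminus\Lambda;\eta_\gamma).
\]

\begin{cor}\label{EE}
The area law $\alpha^{1-d}\mathrm H_\gamma(\alpha\Lambda)\to2\CB_d(a,\partial\Lambda;\eta_\gamma)$ holds for all bounded sets of finite perimeter if and only if $\gamma\ge1-1/d$. For bounded Lipschitz regions it holds for all $\gamma>0$.
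\end{cor}

In particular, the von Neumann case $\gamma=1$ holds for every bounded set of finite perimeter.

\section{The asymptotic coefficient}

Whenever \eqref{sym} is assumed, we fix $\sigma$ and $p$ with
\[
\max\{1/s,d/\beta\}<\sigma<\gamma,\qquad p=1/(1-\sigma).
\]
Then $a\in L^\sigma$ and $\|f'\|_{L^p}\lesssim N_\gamma(f)$.

\begin{lem}\label{coef}
Let $a$ be as in Theorem \ref{main}, and let $f'\in L^p$. Then $\CA_d(a,e;f)$ exists, and $|\CA_d(a,e;f)|\lesssim\|f'\|_{L^p}$ uniformly in $e$.
\end{lem}

\begin{proof}
\underline{Step 1.} Fix $\sigma_0$ with $\max\{1/s,d/\beta\}<\sigma_0<\sigma$, and let $p_0=1/(1-\sigma_0)$. We claim that
\begin{equation}\label{var}
\int|f'(a(\xi))|\,|\partial_ea(\xi)|\,d\xi\lesssim\|f'\|_{L^{p_0}}.
\end{equation}
Let $b\in H^s(\T)$ be real, and let $\nu(\lambda)$ be the number of solutions of $b=\lambda$. Let $\pi_m$ be the Fourier sum of $b$ of degree $m\ge1$. The circle splits into at most $2m$ arcs $J$ on which $\pi_m$ is monotone. If $\nu_J$ counts the solutions in $J$, then
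\[
\int(\nu_J-1)_+\,d\lambda\le\int_J|b'|-\Big|\int_Jb'\Big|\le2\int_J|b'-\pi_m'|.
\]
Hence $\int(\nu-2m)_+\lesssim m^{1-s}\|b\|_{H^s}$, and so $|\{\nu\ge3m\}|\lesssim m^{-s}\|b\|_{H^s}$. Also $|\{\nu\ge1\}|\lesssim\|b\|_{H^s}$. Since $1/\sigma_0<s$,
\[
\int|f'(b)||b'|=\int|f'|\nu\le\|f'\|_{L^{p_0}}\|\nu\|_{L^{1/\sigma_0}}\lesssim\|f'\|_{L^{p_0}}\|b\|_{H^s}^{\sigma_0}.
\]
Take $e$ as a coordinate direction, cut $a$ off smoothly outside $C_n$, and apply this on each line parallel to $e$. By H\"older's inequality, $C_n$ contributes $\lesssim\|f'\|_{L^{p_0}}\langle n\rangle^{-\beta\sigma_0}$ to \eqref{var}. Summing over $n$ proves the claim.

\underline{Step 2.} The numerator in $U$ is $\lesssim\|f'\|_{L^p}\big(\theta(1-\theta)|s_1-s_2|\big)^\sigma$. Hence
\[
u(t):=\int U(a(\xi),a(\xi+te);f)\,d\xi
\]
converges absolutely, and $|u(t)|\lesssim\|f'\|_{L^p}$. Put $a_{t,\theta}=(1-\theta)a+\theta a(\cdot+te)$. By translation invariance,
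\[
u(t)=\int_0^1\frac{\ell_{t,\theta}(f)}{\theta(1-\theta)}\,d\theta,\qquad\ell_{t,\theta}(f)=\int\big(f(a_{t,\theta})-f(a)\big)\,d\xi=\int f'g_{t,\theta}\,d\lambda,
\]
where $g_{t,\theta}$ is the difference of the signed distribution functions of $a_{t,\theta}$ and $a$.

Let $|t|\le1$. Since $a_{t,\theta}(\xi)$ lies between $a(\xi)$ and $a(\xi+te)$, the bound \eqref{var} gives $\|g_{t,\theta}\|_{L^{1/\sigma_0}}\lesssim|t|$. Next, \eqref{sym} implies $\|\nabla a(\cdot+h)-\nabla a\|_{L^1}\lesssim|h|^\delta$ with $\delta=\min\{s-1,1\}$. Therefore
\[
\|g_{t,\theta}\|_{L^1}\le\|a_{t,\theta}-a(\cdot+\theta te)\|_{L^1}\lesssim\theta(1-\theta)|t|^{1+\delta}.
\]
Interpolating, $\|g_{t,\theta}\|_{L^{1/\sigma}}\lesssim|t|\big(\theta(1-\theta)|t|^\delta\big)^\kappa$ with some $\kappa>0$. Thus $|u(t)|\lesssim\|f'\|_{L^p}\min\{1,|t|^{1+\delta\kappa}\}$, and $u(t)t^{-2}$ is integrable.
\end{proof}

In the setting of Theorem \ref{main2} the integral $\CA_d$ converges absolutely, because
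\begin{equation}\label{coef2}
|U(s_1,s_2;f)|\lesssim\|f\|_{C^\gamma}|s_1-s_2|^\gamma,\qquad\int\|a(\cdot+te)-a\|_{L^\gamma}^\gamma\frac{dt}{t^2}\lesssim[a]_\gamma^\gamma.
\end{equation}
For the second bound, split the increment $te$ as $h+(te-h)$ and average over $h\in B(te/2,|t|/4)$.

\section{Estimates for compressions}

In this section $A$ is a bounded self-adjoint operator on a separable Hilbert space, $I$ contains $0$ and the spectrum of $A$, and $P$ is an orthogonal projection. We take $f\in C^\infty$ and write
\[
D(A,P;f)=Pf(PAP)P-Pf(A)P,\quad W=PAP,\quad V=(1-P)AP.
\]

\subsection{Smooth functions}
Two applications of Duhamel's formula give, for $\tau>0$,
\begin{equation}\label{duh}
D(A,P;e^{i\tau t})=\iint_{0<v<u<\tau}e^{i(\tau-u)W}V^*e^{ivA}Ve^{i(u-v)W}\,dv\,du,
\end{equation}
and similarly for $\tau<0$. Hence $\|D(A,P;f)\|_1\lesssim\|f\|_{C^3}\|V\|_2^2$. The formula also yields the following continuity property. If $A_j\to A$ and $P_j\to P$ strongly, and $[A_j,P_j]\to[A,P]$ in $\GS_2$, then
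\begin{equation}\label{cont}
D(A_j,P_j;f)\to D(A,P;f)\quad\text{in }\GS_1.
\end{equation}

We shall use the $L^q$ bound for Krein's spectral shift function from \cite{CHN}. If $X,Y$ are self-adjoint with spectra in $I$, and $0<\sigma<1$, then
\begin{equation}\label{krein}
|\tr(f(X)-f(Y))|\le\|f'\|_{L^{1/(1-\sigma)}}\|X-Y\|_\sigma^\sigma.
\end{equation}
This controls the sum $\tr D(A,P;f)+\tr D(A,1-P;f)$. Our task is to control each term.

\subsection{A lemma on unitary matrices}
Let $\CH^q$ be the Hardy spaces of the unit disc. For matrix functions put
\[
\|X\|_\T^2=\frac1{2\pi}\int_\T\|X\|_2^2\,|d\zeta|,\qquad\|Y\|_\D^2=\frac2\pi\iint_\D\|Y\|_2^2\log\frac1{|\zeta|}\,dA(\zeta).
\]
By Green's formula, $\|X'\|_\D\le\|X\|_\T$ for analytic $X$. We need two classical facts.

(H1) Let $M_u(\zeta)$, $0\le u\le1$, be analytic with $\re M_u\ge0$ and $\|M_u(0)\|_1\le\tau$, and let $\|B_u\|\le1$. Then $\int_0^1\tr B_u(M_u-M_u(0))\,du$ has $\CH^{1/2}$ quasi-norm $\lesssim\tau$. To see this, write $B_u$ as a combination of four non-negative matrices. Then use the Kolmogorov--Smirnov bound $\|g\|_{\CH^{1/2}}\lesssim|g(0)|$, valid when $\re g\ge0$.

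(H2) Let $g$ and $X$ be analytic, $g(0)=0$ and $|g'|\le\|X\|_2\|Y\|_2$. Then $\|g\|_{\CH^1}\lesssim\|X\|_\T\|Y\|_\D$. This is Calder\'on's argument \cite{C}. The $\CH^1$ norm of $g$ is bounded by the $L^1$ norm of its area function. The area function is at most the non-tangential maximum of the subharmonic function $\|X\|_2$ times the area integral of $Y$.

\begin{lem}\label{unit}
For a unitary matrix $U$ put $L_U(\zeta)=\tr P\log(1-\zeta U)$. If $U_0$ is unitary and commutes with $P$, then
\[
\|L_U-L_{U_0}\|_{\CH^{1/2}}\lesssim\tau:=\|U-U_0\|_1.
\]
\end{lem}

\begin{proof}
\underline{Step 1. Reduction to a rotation.}
The projections $P$ and $\tilde P=UPU^*$ have equal rank. So the space is the orthogonal sum of a subspace on which they agree and of invariant planes, in which they project onto lines at angles $\vartheta_k\in(0,\pi/2]$. Let $\Gamma$ be the rotation by $\vartheta_k$ in each plane, so that $\Gamma P\Gamma^*=\tilde P$. Write $\Gamma=(1+iK)^{-1}(1-iK)$. The non-zero eigenvalues of $K=K^*$ are $\pm\tan(\vartheta_k/2)$. Thus $\|K\|\le1$, the matrix $|K|$ commutes with $P$, and
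\[
\|K\|_1+\|\Gamma-1\|_1\lesssim\|P-\tilde P\|_1\le2\tau.
\]
The matrix $U_1=\Gamma^*U$ commutes with $P$. Hence $U_1=e^{iH}U_0$, where $H=H^*$ commutes with $P$ and $\|H\|_1\lesssim\tau$. We have
\[
L_{U_1}-L_{U_0}=-i\int_0^1\tr PH\big((1-\zeta e^{iuH}U_0)^{-1}-1\big)\,du.
\]
This is covered by (H1) with $M_u=|H|^{1/2}(1-\zeta e^{iuH}U_0)^{-1}|H|^{1/2}$. It remains to estimate $L=L_U-L_{U_1}$.

\underline{Step 2. A formula for $L'$.}
Put $Z=U_1(\zeta P+\omega(1-P))$ and $\mathcal C=(1+Z)(1-Z)^{-1}$. Then
\begin{equation}\label{fact}
1-\Gamma Z=(1+iK)^{-1}(1+iK\mathcal C)(1-Z).
\end{equation}
On the range of $K$ define $c=|K|^{1/2}$, $j=\sgn K$ and
\[
G(\zeta)=\big(c(1+\zeta U_1)(1-\zeta U_1)^{-1}c\big)^{-1},\qquad M_b(\zeta)=(G(\zeta)+b)^{-1},
\]
where $b$ is a constant matrix. The function $G$ is analytic, commutes with $P$, and has $\re G>0$ and $G(0)=c^{-2}$. With $\hat G=G(\zeta)P+G(\omega)(1-P)$ we have $\det(1+iK\mathcal C)=\det(\hat G+ij)/\det\hat G$. Apply $\partial_\zeta\log\det$ to \eqref{fact} and set $\omega=\zeta$. The result is
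\[
L'=\phi(ij)-\phi(0),\qquad\phi(b)=\tr(M_bPG').
\]
Put $J=[P,b]$. Then
\begin{equation}\label{MJM}
MJM=[M,P],\qquad M=M_b.
\end{equation}
Together with $M'=-MG'M$, this shows that the differential of $\phi$ in $b$ is
\[
d\phi=-\tr(db\,MPG'M)=\tr(db\,PM')+\tr(db\,MJM').
\]
We integrate along the segments $0\to1\to1+ij\to ij$. On this path $\|J\|\le2$ and $\re b=t$ is a scalar in $[0,1]$. Therefore
\begin{equation}\label{accr}
\re M\ge tM^*M,\qquad\re M\ge tMM^*,\qquad\|M(0)\|_1=\|c(1+cbc)^{-1}c\|_1\lesssim\tau.
\end{equation}
For $t>0$ the rational function $M$ thus satisfies $\|M\|\le1/t$ in the closed disc. By the mean value property,
\begin{equation}\label{H2norm}
\|M'\|_\D^2\le\|M\|_\T^2\le t^{-1}\re\tr M(0)\lesssim\tau/t.
\end{equation}

The contribution of $\tr(db\,PM')$ to $L$ is covered by (H1). The term $\tr(db\,MJM')$ vanishes on the first segment. On the second segment $t=1$, and (H2) with \eqref{H2norm} gives $O(\tau)$ in $\CH^1$. On the third segment $b=t+ij$ and $J=i[P,j]$ is constant, so it remains to treat
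\begin{equation}\label{parts}
\int_0^1\psi(t)\,dt=\psi(1)-\int_0^1t\,\partial_t\psi(t)\,dt,\qquad\psi(t)=\tr(MJM').
\end{equation}
The term $\psi(1)$ is handled like the second segment. Since $\partial_tM=-M^2$, the identity \eqref{MJM} gives
\begin{equation}\label{dpsi}
\partial_t\psi=-2\tr(M\cdot MJM')-\tr([M,P]M').
\end{equation}

\underline{Step 3. A gain in $t$.}
The obvious bound $\|MJM'\|_\D^2\lesssim\tau t^{-3}$ just fails to suffice. We improve it. By \eqref{accr}, for every matrix $X$,
\begin{equation}\label{swap}
t\|M^*X\|_2^2\le\|X\|_2\|MX\|_2,\qquad t\|MX\|_2^2\le\|X\|_2\|M^*X\|_2,
\end{equation}
and the same holds in the operator norm. Let $Y=M^*JM$. The first inequality with $X=JM$, combined with \eqref{MJM}, yields
\[
\|Y\|\lesssim t^{-1/2}\|M\|\le t^{-3/2},\qquad\|Y\|_\T^2\lesssim t^{-1}\|M\|_\T^2\lesssim\tau t^{-2}.
\]
We have $\partial Y=M^*JM'$ and $\partial\bar\partial Y=(M')^*JM'$. Hence
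\[
\partial\bar\partial\|Y\|_2^2\ge\|M^*JM'\|_2^2-4\|Y\|\,\|M'\|_2^2.
\]
Green's formula now gives
\[
\|M^*JM'\|_\D^2\lesssim\|Y\|_\T^2+t^{-3/2}\|M'\|_\D^2\lesssim\tau t^{-5/2}.
\]
By the second inequality in \eqref{swap} with $X=JM'$,
\[
\|MJM'\|_\D^2\lesssim t^{-1}\|M'\|_\D\|M^*JM'\|_\D\lesssim\tau t^{-11/4}.
\]
By \eqref{dpsi}, \eqref{H2norm} and (H2), the primitive of $\partial_t\psi$ in $\zeta$ that vanishes at $0$ has $\CH^1$ norm $\lesssim\tau t^{-15/8}$. Since $t\cdot t^{-15/8}$ is integrable, \eqref{parts} contributes $O(\tau)$ in $\CH^1$.
\end{proof}

\subsection{The two trace inequalities}

\begin{thm}\label{abs}
Let $0<\sigma<1$ and $[A,P]\in\GS_\sigma$. Then
\[
|\tr D(A,P;f)|\le C_\sigma\|f'\|_{L^{1/(1-\sigma)}}\|[A,P]\|_\sigma^\sigma.
\]
\end{thm}

\begin{proof}
Replace $A$ by $\Pi_jA\Pi_j$, where $\Pi_j\to1$ are finite rank projections commuting with $P$. By \eqref{cont} it suffices to consider matrices. Put $q=1/\sigma$, $A_0=PAP+(1-P)A(1-P)$ and
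\[
F(z)=\tr P\big(\log(A-z)-\log(A_0-z)\big),\quad\im z>0.
\]
On the real line $F$ has only logarithmic singularities and is $O(1/|\lambda|)$ at infinity, so $F\in L^q(\R)$. The function $\im F$ is supported in $I$, and
\[
\tr D(A,P;f)=\tr P(f(A_0)-f(A))=-\frac1\pi\int f'\im F\,d\lambda.
\]
We must therefore bound $\|F\|_{L^q}$.

Fix $w=x+iy$ with $y>0$, and put
\[
\zeta=\frac{z-w}{z-\bar w},\qquad U=\frac{A-\bar w}{A-w},\qquad U_0=\frac{A_0-\bar w}{A_0-w}.
\]
Since $1-\zeta U=\frac{w-\bar w}{z-\bar w}\,\frac{A-z}{A-w}$, we have $F(z)-F(w)=L_U(\zeta)-L_{U_0}(\zeta)$. Also
\[
\|U-U_0\|_1=2\Theta(w),\qquad\Theta(w):=y\|(A-w)^{-1}-(A_0-w)^{-1}\|_1.
\]
On $[x-y,x+y]$ the harmonic measure at $w$ is at least $d\lambda/(2\pi y)$. So Lemma \ref{unit} gives
\[
\frac1{2y}\int_{x-y}^{x+y}\big||F(\lambda)|^{1/2}-|F(w)|^{1/2}\big|\,d\lambda\lesssim\Theta^*(x)^{1/2},\qquad\Theta^*(x)=\sup_{y>0}\Theta(x+iy).
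\]
The Fefferman--Stein sharp function inequality \cite{FS}, applied to $|F|^{1/2}$ in $L^{2q}$, yields $\|F\|_{L^q}\lesssim\|\Theta^*\|_{L^q}$.

Write $A-A_0=\sum_k\pm s_k(\cdot,e_k)e_k$ with orthonormal $e_k$; the $s_k$ are the singular values of $[A,P]$. Adding these terms one at a time, we obtain matrices $A_k$ and the bound $\Theta^*\le\sum_k\Theta_k^*$, where $\Theta_k$ is defined by the pair $A_k,A_{k-1}$. By the resolvent identity,
\[
\Theta_k(w)\le\min\big\{2,\ s_ky\|(A_k-w)^{-1}e_k\|^2+s_ky\|(A_{k-1}-w)^{-1}e_k\|^2\big\}.
\]
The second entry is the Poisson integral of a measure of mass $2\pi s_k$. By the maximal theorem, $|\{\Theta_k^*>t\}|\lesssim s_k/t$. As $q>1$ and $\Theta_k^*\le2$, we get $\|\Theta_k^*\|_{L^q}\lesssim s_k^\sigma$. Summing over $k$ completes the proof.
\end{proof}

The next bound is quadratic in $|A|^{1/2}Q$. This feature produces the threshold $1-1/d$.

\begin{lem}\label{holes}
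Let $0<\gamma<1$, and let $Q$ be a projection with $Q|A|Q\in\GS_\gamma$. Then
\[
|\tr D(A,Q;f)|+|\tr D(A,1-Q;f)|\le C_\gamma N_\gamma(f)\,\|Q|A|Q\|_\gamma^\gamma.
\]
\end{lem}

\begin{proof}
Since $AQ\in\GS_2$, \eqref{cont} lets us first reduce to $Q$ of finite rank. We then replace $A$ by $\Pi_jA\Pi_j$ with finite rank $\Pi_j\ge Q$, $\Pi_j\to1$, noting that $Q|\Pi_jA\Pi_j|Q\to Q|A|Q$. So we may assume that $A$ is a matrix.

Normalize $f(0)=0$ and $N_\gamma(f)=1$, so that $|f(t)|\le|t|^\gamma$. Let $e_k$ be an orthonormal eigenbasis of $Q|A|Q$ in the range of $Q$, with eigenvalues $s_1\ge s_2\ge\dots$. By Jensen's inequality, $|\tr Qf(A)Q|\le\sum s_k^\gamma$. Since $\pm QAQ\le Q|A|Q$, also $|\tr f(QAQ)|\le2\sum s_k^\gamma$. It remains to estimate $\tr\big(f(A)-f((1-Q)A(1-Q))\big)$.

Let $E_l$ be the projection onto the span of $\{e_k:k\ge2^l\}$, and put $A_l=(1-E_l)A(1-E_l)$ for $l\ge0$. For $\lambda\ne0$ let $n(\lambda;X)$ be the number of eigenvalues of $X/\lambda$ greater than $1$. Then $\tr f(X)=\int f'(\lambda)\sgn\lambda\;n(\lambda;X)\,d\lambda$. By interlacing,
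\[
g_l:=n(\cdot\,;A_{l+1})-n(\cdot\,;A_l)\in[0,2^l],\qquad\int g_l\le\|A\|_1-\|A_l\|_1.
\]
Moreover,
\[
\|A_l\|_1\ge\tr(A_l\sgn A)\ge\|A\|_1-2\tr E_l|A|-\|E_lAE_l\|_1\ge\|A\|_1-3\sum_{k\ge2^l}s_k.
\]
By the layer cake formula and the concavity of $t^\gamma$, we have $\int|f'|g_l\le2^{l(1-\gamma)}(\int g_l)^\gamma$. Hence
\[
\sum_l\int|f'|g_l\lesssim\sum_l2^{l(1-\gamma)}\sum_{m\ge l}(2^ms_{2^m})^\gamma\lesssim\sum_m2^ms_{2^m}^\gamma\lesssim\sum_ks_k^\gamma.\qedhere
\]
\end{proof}

\section{Estimates for Wiener--Hopf operators}

In this section $A=\op_1(a)$, and $\Omega$ is a set of finite perimeter. Later $\Omega=\alpha\Lambda$, so that $\Per(\Omega)=\alpha^{d-1}\Per(\Lambda)$. If $\op_1(b)$ has convolution kernel $k_b\in L^2$, then
\begin{equation}\label{HS}
\|[\op_1(b),\chi_\Omega]\|_2^2=\int|k_b(z)|^2|\Omega\triangle(\Omega+z)|\,dz\lesssim\Per(\Omega)\,[b]_2^2.
\end{equation}
We also use the Birman--Solomyak bound \cite[Theorem 11.1]{BS}: for $0<q\le2$,
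\begin{equation}\label{BS}
\|g\op_1(b)\|_q^q\lesssim\sum_n\|g\|_{L^2(C_n)}^q\sum_m\|b\|_{L^2(C_m)}^q.
\end{equation}

\subsection{The geometric condition}
\begin{proof}[Proof of Lemma \ref{auto}]
The second statement holds because $m_r=0$ outside the $r$-neighbourhood of $\partial\Lambda$. For the first it suffices to take $\gamma=1-1/d$.

By De Giorgi's theorem, $\rho^{1-d}S(B(y,\rho))$ tends to a constant $2c_d>0$ as $\rho\to0$, for $S$-almost every $y$. Let $G_\delta$ be the set of $y$ such that $S(B(y,\rho))\ge c_d\rho^{d-1}$ for all $\rho<\delta$. Then $S(\R^d\setminus G_\delta)\to0$ as $\delta\to0$.

Let $r<\delta$. In the $r$-neighbourhood of $G_\delta$ we have $S(B(x,2r))\ge c_dr^{d-1}$. By Fubini's theorem, this neighbourhood has measure $\lesssim r\Per(\Lambda)$. Outside it, \eqref{iso} gives $m_r(x)^\gamma\lesssim r^{1-d}S(B(x,r)\setminus G_\delta)$. Hence
\[
\frac1r\int\min\{m_r,\eps\}^\gamma\,dx\lesssim\eps^\gamma\Per(\Lambda)+S(\R^d\setminus G_\delta).
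\]
Let $r\to0$, then $\eps\to0$, and then $\delta\to0$.
\end{proof}

Put
\[
v_n=\min\{|C_n\cap\Omega|,|C_n\setminus\Omega|\},\qquad\Sigma_\eps(\Omega)=\sum_n\min\{v_n,\eps\}^\gamma.
\]
Comparing cubes with balls, and averaging over the position of the lattice, we get
\begin{equation}\label{cubes}
\begin{gathered}
\Sigma_\eps(\alpha\Lambda)\lesssim\alpha^d\int\min\{m_{\sqrt d/\alpha},\eps\}^\gamma\,dx,\\
\alpha^d\int\min\{m_{1/(2\alpha)},\eps\}^\gamma\,dx\lesssim\sup_y\Sigma_\eps(\alpha\Lambda+y).
\end{gathered}
\end{equation}
The sum $\Sigma_\eps(\alpha\Lambda)$ is finite exactly when $\sum_n|E\cap C_n|^\gamma<\infty$, where $E$ is whichever of $\Lambda$ and its complement has finite measure. This does not depend on $\alpha$ or $\eps$.

\subsection{Removing the fine structure}
For $k\ge0$ let $\Omega_k$ be the union of the dyadic cubes of side $2^k$ that are more than half filled by $\Omega$. For $0<\eps\le1/2$ let $\Omega^\eps$ coincide with $\Omega_0$ on the cubes $C_n$ with $v_n\le\eps$, and with $\Omega$ on the others. Note that $\Omega^{1/2}=\Omega_0$.

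\begin{lem}\label{comm}
If $a$ is as in Theorem \ref{main}, then $\|[A,\chi_{\Omega^\eps}]\|_\sigma^\sigma\lesssim\eps^{-1}\Per(\Omega)$.
\end{lem}

\begin{proof}
Take a Littlewood--Paley decomposition $a=\sum_{k\ge0}a^{(k)}$, in which the kernel of $A^{(k)}=\op_1(a^{(k)})$ is supported in $|z|\le2^k$. Splitting $a$ by a partition of unity of unit scale, we obtain from \eqref{sym}, for any $N$,
\[
\|a^{(k)}\|_{L^2(C_m)}\lesssim2^{-ks}\sum_n\langle n\rangle^{-\beta}\langle m-n\rangle^{-N}.
\]
Hence $\sum_m\|a^{(k)}\|_{L^2(C_m)}^\sigma\lesssim2^{-ks\sigma}$.

By \eqref{iso}, $|\Omega\triangle\Omega_k|\lesssim2^k\Per(\Omega)$. In particular, at most $O(\eps^{-1}\Per(\Omega))$ unit cubes have $v_n>\eps$. So $\Omega^\eps\triangle\Omega_k$ is covered by $\lesssim(2^k+\eps^{-1})\Per(\Omega)$ unit cubes.

Let $T_k$ be the union of the dyadic cubes of side $2^k$ whose triple meets both $\Omega_k$ and its complement. In such a triple, $\Omega$ and its complement each have measure at least $2^{kd-1}$. So \eqref{iso} gives $|T_k|\lesssim2^k\Per(\Omega)$. By the support property of the kernel,
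\[
[A^{(k)},\chi_{\Omega^\eps}]=[A^{(k)},\chi_{\Omega^\eps}-\chi_{\Omega_k}]+\chi_{T_k}[A^{(k)},\chi_{\Omega_k}].
\]
Now \eqref{BS} gives $\|[A^{(k)},\chi_{\Omega^\eps}]\|_\sigma^\sigma\lesssim(2^k+\eps^{-1})2^{-ks\sigma}\Per(\Omega)$. This is summable in $k$, since $s\sigma>1$.
\end{proof}

\begin{prop}\label{master}
Let $a$ be as in Theorem \ref{main}, and let $f\in C^\infty$. Denote by $Q_+$ and $Q_-$ the indicators of $E_+=\Omega\setminus\Omega^\eps$ and $E_-=\Omega^\eps\setminus\Omega$. Then
\begin{equation}\label{split}
\big|\tr D(A,\chi_\Omega;f)-\tr D(A,Q_+;f)-\tr D(A,1-Q_-;f)\big|\lesssim\eps^{-1}\Per(\Omega)\|f'\|_{L^p},
\end{equation}
and
\begin{equation}\label{apriori}
|\tr D_1(a,\Omega;f)|\lesssim\eps^{-1}\Per(\Omega)\|f'\|_{L^p}+\Sigma_\eps(\Omega)N_\gamma(f).
\end{equation}
\end{prop}

\begin{proof}
Assume $f(0)=0$. Put $P=\chi_\Omega$, $P_0=\chi_{\Omega^\eps}$ and $A_0=P_0AP_0+(1-P_0)A(1-P_0)$. Then $\|A-A_0\|_\sigma=\|[A,P_0]\|_\sigma$. For each $\Pi\in\{P,1,P_0,Q_+,1-Q_-\}$ the commutator $[A,\Pi]$ is Hilbert--Schmidt, and
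\begin{equation}\label{five}
\begin{aligned}
\tr D(A,\Pi;f)=\tr D(A_0,\Pi;f)&+\tr\big(f(\Pi A\Pi)-f(\Pi A_0\Pi)\big)\\
&-\tr\Pi\big(f(A)-f(A_0)\big).
\end{aligned}
\end{equation}
Add these five identities with the signs $+,+,-,-,-$. The last terms cancel, because $P+1=P_0+Q_++(1-Q_-)$. The first terms on the right cancel too. Indeed, $A_0$ commutes with $P_0$, while $Q_-\le P_0$ and $Q_+\le1-P_0$. Therefore
\[
D(A_0,P;f)=D(A_0,Q_+;f)+D(A_0,1-Q_-;f),\qquad D(A_0,P_0;f)=D(A_0,1;f)=0.
\]
The middle terms in \eqref{five} are estimated by \eqref{krein}, and $\tr D(A,P_0;f)$ by Theorem \ref{abs}. With Lemma \ref{comm} this proves \eqref{split}.

Finally, $|E_\pm\cap C_n|\le\min\{v_n,\eps\}$. By \eqref{BS} with $q=2\gamma$,
\[
\|Q_\pm|A|Q_\pm\|_\gamma^\gamma=\|Q_\pm|A|^{1/2}\|_{2\gamma}^{2\gamma}\lesssim\Sigma_\eps(\Omega)\sum_m\|a\|_{L^1(C_m)}^\gamma\lesssim\Sigma_\eps(\Omega).
\]
So \eqref{apriori} follows from \eqref{split} and Lemma \ref{holes}.
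\end{proof}

\section{Asymptotics for polynomials}

The following lemma is due to Kiderlen and Rataj \cite{KR}. We include a short proof.

\begin{lem}\label{KRlem}
Let $\Per(\Lambda)<\infty$, $z_0=0$ and $z_1,\dots,z_l\in\R^d$. Then
\[
\lim_{r\downarrow0}\frac1r\Big|\Lambda\setminus\bigcap_i(\Lambda-rz_i)\Big|=\int\max_{0\le i\le l}z_i\cdot\mathbf n\,dS.
\]
\end{lem}

\begin{proof}
Put $\chi_i=\chi_\Lambda(\cdot+rz_i)$. The measure $r^{-1}(\chi_i-\chi_j)\,dx$ is an average of translates of $(z_j-z_i)\cdot\mathbf n\,dS$ by vectors of length $O(r)$. Its positive part is at most the same average of $((z_j-z_i)\cdot\mathbf n)_+\,dS$. Let $\varphi_i\ge0$ be continuous with $\sum_i\varphi_i=1$. Then
\[
0\le\chi_0-\min_j\chi_j-\sum_i\varphi_i(\chi_0-\chi_i)\le\sum_{i,j}\varphi_i(\chi_i-\chi_j)_+.
\]
So every limit point of $r^{-1}\int(\chi_0-\min_j\chi_j)$ differs from $\sum_i\int\varphi_i\,z_i\cdot\mathbf n\,dS$ by at most $\sum_{i,j}\int\varphi_i((z_j-z_i)\cdot\mathbf n)_+\,dS$. Now let the $\varphi_i$ approximate in $L^1(dS)$ the indicators of a partition into sets on which $z_i\cdot\mathbf n$ is maximal.
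\end{proof}

\begin{prop}\label{poly}
Let $\Per(\Lambda)<\infty$, let $a\in H^{1/2}\cap L^\infty$ be real, and let $f$ be a polynomial. Then \eqref{szego} holds. It holds uniformly on sets of symbols that are bounded in $L^\infty$ and compact in $H^{1/2}$.
\end{prop}

\begin{proof}
Let $f(t)=t^m$, $m\ge2$, and put $\Omega=\alpha\Lambda$, $P=\chi_\Omega$.

\underline{Step 1. Smooth symbols.} Let $a\in C_0^\infty$, and write $k=k_a$. The kernel of $D_1(a,\Omega;f)$ is the restriction of a continuous function to $\Omega\times\Omega$. Integrating it over the diagonal gives
\begin{equation}\label{diag}
\tr D_1(a,\Omega;f)=-\int K(z)\Big|\Omega\setminus\bigcap_{i=1}^{m-1}(\Omega-z_i)\Big|\,dz,
\end{equation}
where $K(z)=k(-z_1)k(z_1-z_2)\cdots k(z_{m-1})$. The volume here is at most $\Per(\Omega)\sum_i|z_i|$. By Lemma \ref{KRlem} and dominated convergence,
\[
\alpha^{1-d}\tr D_\alpha\to-\iint K(z)\max\{0,z_1\cdot\mathbf n,\dots,z_{m-1}\cdot\mathbf n\}\,dz\,dS.
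\]
Fix $\mathbf n$ and integrate out the components of the $z_i$ orthogonal to $\mathbf n$. By \eqref{diag} for the half-line, the $z$-integral, taken with its minus sign, becomes
\[
(2\pi)^{1-d}\int_{\mathbf n^\perp}\tr D_1\big(a(\hat\xi+\cdot\,\mathbf n),\R_-;f\big)\,d\hat\xi.
\]
Widom's formula \cite[Theorem 1(a)]{W82} states in particular that, for $b\in C_0^\infty(\R)$,
\[
\tr D_1(b,\R_\pm;f)=\frac1{8\pi^2}\iint U(b(\xi),b(\xi+t);f)\,t^{-2}\,dt\,d\xi.
\]
Hence the limit equals $\CB_d$.

\underline{Step 2. Continuity in the symbol.} Let $a_j\to a$ in $H^{1/2}$ with $\sup_j\|a_j\|_{L^\infty}<\infty$, and put $c_j=a_j-a$. By dominated convergence,
\[
\delta_j:=[c_j]_2+[c_ja]_2+[c_ja_j]_2\to0.
\]
Expanding $PA^mP$ by means of $1=P+(1-P)$, we write $D(A,P;f)$ as a finite linear combination of words in $A$, $P$ and $[A,P]$, each containing $[A,P]$ exactly twice. The difference of the operators for $a_j$ and $a$ is then a combination of words in which one letter is $[C,P]$ or $C$, where $C=\op_1(c_j)$.

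By \eqref{HS}, a word containing $[C,P]$ has trace norm $\lesssim\delta_j\Per(\Omega)$. In a word containing $C$, move $C$ next to a commutator. It commutes with the Fourier multipliers, and each passage through $P$ creates a word containing $[C,P]$. Finally,
\[
C[B,P]=[CB,P]-[C,P]B,\qquad B=\op_1(a)\text{ or }\op_1(a_j),
\]
and this has Hilbert--Schmidt norm $\lesssim\delta_j\Per(\Omega)^{1/2}$. The same holds for $[B,P]C$. Thus
\[
\sup_\alpha\alpha^{1-d}\|D_\alpha(a_j,\Lambda;f)-D_\alpha(a,\Lambda;f)\|_1\to0.
\]
Since $U(s_1,s_2;f)$ is $(s_1-s_2)^2$ times a polynomial, \eqref{coef2} with $\gamma=2$ shows that $\CB_d(a_j)\to\CB_d(a)$. Every $a$ is such a limit of $C_0^\infty$ symbols, so \eqref{szego} follows from Step 1. The uniformity follows from the equicontinuity just proved.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{main2}}

We abbreviate $D_\alpha(f)=D_\alpha(a,\Lambda;f)$ and $\CB_d(f)=\CB_d(a,\partial\Lambda;f)$.

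\subsection{Proof of Theorem \ref{main}}
\underline{Step 1. Existence of the trace.}
Call a sequence of smooth functions $f_j$ \emph{admissible} if $\sup_jN_\gamma(f_j)<\infty$ and $f_j'\to f'$ in $L^p$. The mollifications of $f$ form such a sequence. For fixed $\alpha$ we have $\Sigma_\eps(\alpha\Lambda)\to0$ as $\eps\to0$. So \eqref{apriori} shows that $\tr D_\alpha(f_j)$ converges, and that the limit is the same for all admissible sequences. Thus $\Tr D_\alpha(f)$ exists, and \eqref{apriori} extends to it.

\underline{Step 2. The asymptotics.}
Given $\eps$, mollify $f$ and then approximate in $C^1(I)$. This gives a polynomial $g$ with
\[
\|f'-g'\|_{L^p}\le\eps^2,\qquad N_\gamma(f-g)\le2N_\gamma(f)+1.
\]
Apply Proposition \ref{poly} to $g$, and apply \eqref{apriori} and Lemma \ref{coef} to $f-g$. We get
\[
\limsup_{\alpha\to\infty}\big|\alpha^{1-d}\Tr D_\alpha(f)-\CB_d(f)\big|\lesssim\eps+\limsup_{\alpha\to\infty}\alpha^{1-d}\Sigma_\eps(\alpha\Lambda).
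\]
By \eqref{cubes} and Condition \ref{G}, the right-hand side tends to zero with $\eps$. Symbols with common bounds form a compact subset of $H^{1/2}$, so the convergence is uniform.

\underline{Step 3. The ordinary trace.}
In case (a), $\sum_n|\alpha\Lambda\cap C_n|^\gamma<\infty$. Hence $W_\alpha(|a|;\Lambda)\in\GS_\gamma$ by \eqref{BS}, and so $W_\alpha(a;\Lambda)\in\GS_\gamma$. Also $a\in L^\gamma$. If $f(0)=0$, then $|f(t)|\le N_\gamma(f)|t|^\gamma$, and both terms of $D_\alpha(f)$ are trace class. Dominated convergence gives $\Tr=\tr$.

In case (b), $[A,P]\in\GS_\sigma$ for $P=\chi_{\alpha\Lambda}$, by \eqref{BS}. We use Sobolev's bounds \cite[Theorem 2.10 and Corollary 2.11]{S17}. If $g$ is supported in $[z-R,z+R]$, is $C^2$ away from $z$ and satisfies \eqref{sobf}, then
\[
\|D(A,P;g)\|_1\lesssim R^{\gamma-\sigma}\|[A,P]\|_\sigma^\sigma.
\]
If $g\in C^2$ has support in a fixed interval, the same holds with $\|g\|_{C^2}$ in place of $R^{\gamma-\sigma}$. Cut $f$ off smoothly in the $R$-neighbourhoods of its singular points, mollify the rest, and let $R\to0$. This produces an admissible sequence with $D_\alpha(f_j)\to D_\alpha(f)$ in $\GS_1$. \qed

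\subsection{Proof of Theorem \ref{main2}}
Note that $a\in H^{1/2}$. Use the notation of Sect.~4 with $A=\op_1(a)$ and $P=\chi_{\alpha\Lambda}$. With $E_A$ and $E_W$ the spectral measures, put
\[
\rho(d\lambda,dt)=\tr\big(V^*E_A(dt)VE_W(d\lambda)\big).
\]
This is a positive measure of mass $\|V\|_2^2\lesssim\alpha^{d-1}$. By \eqref{duh}, for smooth $f$,
\begin{equation}\label{rho}
\tr D_\alpha(f)=-\iint\frac{f(t)-f(\lambda)-f'(\lambda)(t-\lambda)}{(t-\lambda)^2}\,d\rho,
\end{equation}
with the integrand extended continuously to the diagonal. Thus $|\tr D_\alpha(f)|\lesssim\alpha^{d-1}\|f''\|_{L^\infty}$, which is the bound of \cite{LS}. Together with Proposition \ref{poly} and \eqref{coef2}, this proves \eqref{lim} for $\gamma=2$.

Let $\gamma<2$, and put $\mathcal E(\tau)=\|D(A,P;e^{i\tau t})\|_1$. The identity
\[
Pe^{2i\tau A}P=(Pe^{i\tau A}P)^2+Pe^{i\tau A}(1-P)e^{i\tau A}P
\]
gives $\mathcal E(2\tau)\le2\mathcal E(\tau)+\|[e^{i\tau A},P]\|_2^2$. Since $\mathcal E(\tau)=O(\tau^2)$, iteration and \eqref{HS} yield
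\[
\mathcal E(\tau)\lesssim\alpha^{d-1}\Phi(\tau),\qquad\Phi(\tau)=\sum_{k\ge1}2^k\big[e^{i2^{-k}\tau a}\big]_2^2.
\]
Moreover,
\[
\int_0^\infty\Phi(\tau)\tau^{-1-\gamma}\,d\tau\lesssim[a]_\gamma^\gamma\sum_k2^{k(1-\gamma)}<\infty.
\]
Next, by Duhamel's formula,
\[
\iint\frac{|e^{i\tau t}-e^{i\tau\lambda}|^2}{(t-\lambda)^2}\,d\rho=\|e^{i\tau A}P-e^{i\tau W}P\|_2^2=2\re\tr\big(e^{-i\tau W}D(A,P;e^{i\tau t})\big)\le2\mathcal E(\tau).
\]
Integrate this against $\tau^{-1-\gamma}$ over $\tau>1/\delta$. We find
\[
\iint_{|t-\lambda|\le\delta}|t-\lambda|^{\gamma-2}\,d\rho\lesssim\alpha^{d-1}\kappa(\delta),\qquad\kappa(\delta)=\int_{1/\delta}^\infty\Phi(\tau)\tau^{-1-\gamma}\,d\tau,
\]
and $\kappa(\delta)\to0$ as $\delta\to0$. So \eqref{rho} gives
\[
\alpha^{1-d}|\tr D_\alpha(f)|\lesssim\kappa(\delta)\|f\|_{C^\gamma}+\delta^{-1}\|f'\|_{L^\infty}.
\]
The mollifications of $f\in C^\gamma$, and suitable polynomials, converge to $f$ in $C^1(I)$ and are bounded in $C^\gamma(I)$. Their coefficients $\CB_d$ converge to $\CB_d(f)$, by \eqref{coef2} and dominated convergence. Now Steps 1 and 2 above apply, with the last bound in place of \eqref{apriori}.

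If $|\Lambda|<\infty$ and $a\in L^1$, then $W_\alpha\in\GS_1$, and $\Tr=\tr$ by dominated convergence. \qed

\section{Proof of Theorems \ref{nec} and \ref{sharp}}

\subsection{A lower bound}
Let $0\le a\le1$ and $I=[0,1]$. For $\lambda>0$ put $g_\lambda(t)=t/(t+\lambda)$ and $\tilde g_\lambda(t)=g_\lambda(1-t)$. Both functions are operator concave, so $D(A,P;g_\lambda)\ge0$ and $D(A,P;\tilde g_\lambda)\ge0$ for every projection $P$. Recall that
\begin{equation}\label{loew}
t^\gamma=c_\gamma\int_0^\infty g_\lambda(t)\lambda^{\gamma-1}\,d\lambda,\quad c_\gamma>0.
\end{equation}
By positivity, traces may be taken under this integral. Let $E_\pm$ and $Q_\pm$ be as in Proposition \ref{master}, with $\eps=1/2$. Put
\[
\nu_\pm(\lambda)=\#\{n:|E_\pm\cap C_n|\ge\lambda\}.
\]

\begin{lem}\label{lower}
Let $a$ be a non-zero Schwartz function with $0\le a\le1$, and let $0<\sigma<1$. Then for $0<\lambda\le1$,
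\[
\nu_+(\lambda)\lesssim\tr D_1(a,\Omega;g_\lambda)+\lambda^{-\sigma}\Per(\Omega).
\]
If $a=1$ on some ball, the same bound holds with $\nu_-$ and $\tilde g_\lambda$.
\end{lem}

\begin{proof}
Translating the symbol, we may assume that $a(0)>0$, and in the second case that $a=1$ near $0$. Choose an even $b\in C_0^\infty$ with $0\le b\le a$, supported so close to $0$ that $k_b>0$ on $[-1,1]^d$. In the second case we also require $a=1$ on the support of $b$. Put $B=\op_1(b)$. We first show that, for $Q=Q_\pm$,
\begin{equation}\label{pencil}
\tr\big((\lambda+QAQ)^{-1}QBQ\big)\gtrsim\nu_\pm(\lambda).
\end{equation}
For a large fixed integer $L$, some coset of $L\Z^d$ contains at least $L^{-d}\nu_\pm(\lambda)$ of the indices counted by $\nu_\pm(\lambda)$. For these indices let $\phi_n$ be the indicator of $E_\pm\cap C_n$, normalized in $L^1$. Let $u=\sum c_n\phi_n$. The kernels $k_a$ and $k_b$ decay rapidly, so for large $L$,
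\[
(Bu,u)\gtrsim\sum|c_n|^2,\qquad(Au,u)+\lambda\|u\|^2\lesssim\sum|c_n|^2.
\]
The min--max principle now gives \eqref{pencil}.

We have $\|g_\lambda'\|_{L^p}\lesssim\lambda^{-\sigma}$ and $|E_\pm|\lesssim\Per(\Omega)$. By \eqref{split} and positivity, it suffices to bound $\tr D(A,Q_+;g_\lambda)$ and $\tr D(A,1-Q_-;\tilde g_\lambda)$ from below.

For $Q=Q_+$, the trace $\tr g_\lambda(QAQ)$ is at least the left-hand side of \eqref{pencil}. Also $\tr Qg_\lambda(A)Q\lesssim|E_+|\lambda^{-\sigma}\int a^\sigma$. This proves the first claim.

Now let $Q=Q_-$ and $P=1-Q$. Put
\[
T=\lambda(1+\lambda-A)^{-1}=\frac{\lambda}{1+\lambda}+T_0.
\]
Comparing symbols, $0\le T_0\le A$ and $T_0^2\ge B/4$. The Schur complement formula gives $D(A,P;\tilde g_\lambda)=PTQ(QTQ)^{-1}QTP$, with the inverse taken on the range of $Q$. Since $QTPTQ=QT_0^2Q-(QT_0Q)^2$, we obtain
\[
\tr D(A,P;\tilde g_\lambda)\ge\tfrac14\tr\big((\lambda+QAQ)^{-1}QBQ\big)-\tr QAQ.
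\]
The last term is $O(\Per(\Omega))$, so \eqref{pencil} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{nec}}
(i) By the identity in \eqref{HS},
\[
-2\alpha^{1-d}\tr D_\alpha(t^2)=\int|k_a(z)|^2\,\alpha\,|\Lambda\triangle(\Lambda+z/\alpha)|\,dz.
\]
By Fatou's lemma, $\liminf_\alpha\alpha|\Lambda\triangle(\Lambda+z/\alpha)|<\infty$ for $d$ linearly independent vectors $z$. For each of them $z\cdot\nabla\chi_\Lambda$ is a finite measure. Hence $\Per(\Lambda)<\infty$.

(ii) Fix $\sigma<\gamma$. Write $f=f_\eps+f^\eps$, where
\[
f_\eps=c_\gamma\int_0^\eps(g_\lambda+\tilde g_\lambda)\lambda^{\gamma-1}\,d\lambda.
\]
Then $f^\eps$ is smooth on $[0,1]$, and $\|f_\eps'\|_{L^p}\lesssim\eps^{\gamma-\sigma}$. As $\eps\to0$, the functions $f^\eps$ are admissible, and $\tr D_\alpha(f^\eps)$ increases to $\tr D_\alpha(f)$. So Condition \ref{G} implies \eqref{szego}, by Theorem \ref{main}.

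Conversely, suppose that \eqref{szego} holds for $f$. It holds for $f^\eps$ by Theorem \ref{main2}. Hence, by Lemma \ref{coef},
\[
\lim_{\alpha\to\infty}\alpha^{1-d}\tr D_\alpha(f_\eps)=\CB_d(f_\eps)\lesssim\eps^{\gamma-\sigma}.
\]
Translating the set does not change the trace. So Lemma \ref{lower} gives, uniformly in $y$,
\[
\Sigma_\eps(\alpha\Lambda+y)=\gamma\int_0^\eps(\nu_++\nu_-)(\lambda)\,\lambda^{\gamma-1}\,d\lambda\lesssim\tr D_\alpha(f_\eps)+\eps^{\gamma-\sigma}\alpha^{d-1}.
\]
Condition \ref{G} now follows from \eqref{cubes}. \qed

\subsection{Proof of Theorem \ref{sharp}}
Choose disjoint cubes $K_k$ of side $k^{-2}$, $k\ge1$, inside a bounded set. Divide $K_k$ into $2^{kd}$ cells of side $r_k=2^{-k}k^{-2}$.

(i) At the centre of each cell of $K_k$ place an open ball of radius $\frac14r_k2^{-k/(d-1)}$. Let $\Lambda$ be the union of these balls. Then $\Per(\Lambda)\lesssim\sum_kk^{-2(d-1)}<\infty$. Take $\alpha=1/r_k$, and translate $\alpha\Lambda$ so that the cells of $K_k$ become lattice cubes. By \eqref{loew} and Lemma \ref{lower} with $\sigma<\gamma$,
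\[
\alpha^{1-d}\tr D_\alpha(t^\gamma)+1\gtrsim\alpha^{1-d}\sum_n|E_+\cap C_n|^\gamma\gtrsim k^{-2(d-1)}\,2^{k(1-d\gamma/(d-1))}.
\]
This tends to infinity if $\gamma<1-1/d$.

(ii) Let $a=\sum_jc_j\phi((\xi-\xi_j)/l_j)$ be a sum of bumps with disjoint supports. Here $\phi\in C_0^\infty(B(0,1/2))$ is radial, non-zero, and $0\le\phi\le1$. In the first example put one bump in each cell, with $l_j=r_k$ and $c_j=l_j^{s'}$, where $\max\{s,1\}<s'<1/\gamma$. Then $a\in H^s$. In the second example take $\xi_j\in\Z^d$, $l_j=1$ and $c_j=\langle\xi_j\rangle^{-d/\gamma}$.

In both cases $a\in H^{1/2}$ and $\sum_jc_j^\gamma l_j^{d-1}=\infty$. Since $U(\cdot,\cdot\,;t^\gamma)\ge0$, we may keep only those pairs of points that lie in the same bump. By scaling,
\[
\CA_d(a,e;t^\gamma)\gtrsim\sum_jc_j^\gamma l_j^{d-1}=\infty.
\]
Let $f^\eps$ now denote the part $\lambda>\eps$ of the integral \eqref{loew}. Theorem \ref{main2} gives
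\[
\liminf_{\alpha\to\infty}\alpha^{1-d}\tr D_\alpha(t^\gamma)\ge\CB_d(f^\eps).
\]
By monotone convergence, $\CB_d(f^\eps)\to\infty$ as $\eps\to0$.

(iii) Let $\phi\in C_0^\infty(\R)$ be even, with $\phi=1$ on $[0,1]$, $\phi'<0$ on $(1,2)$, and $\phi=0$ on $[2,\infty)$. Put $a(\xi)=\prod_i\phi(\xi_i)$. Then $W_\alpha(a;\Lambda)$ is the $d$-th tensor power of $w=W_\alpha(\phi;(0,1))$.

By the first Szeg\H o limit theorem, the number of eigenvalues of $w$ in $[1/3,2/3]$ is of exact order $\alpha$. Let $X$ be the set of these eigenvalues. Moreover, $w$ has $\gtrsim\alpha$ eigenvalues in $[1-\alpha^{-2},1]$. To see this, test $w$ on the functions
\[
\chi(x)\sum_{|n|\le\alpha/(8\pi)}c_ne^{4\pi inx},\qquad\chi\in C_0^\infty(0,1),\quad\chi=1\text{ on }[1/4,3/4].
\]
Their Fourier transforms have relative $L^2$ mass $O(\alpha^{-\infty})$ outside $[-\alpha,\alpha]$. Hence $W_\alpha(a;\Lambda)$ has $\gtrsim\alpha^d$ eigenvalues within $d\alpha^{-2}$ of $X$.

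Put $f_\alpha(t)=(\eps/\alpha-\dist(t,X))_+^\theta$. These functions are bounded in the H\"older space $C^\theta$. For large $\alpha$,
\[
\tr f_\alpha(W_\alpha)\ge c\,\alpha^d(\eps/\alpha)^\theta,
\]
with $c>0$ independent of $\eps$. The support of $f_\alpha$ has measure $O(\eps)$, and $\nabla a\ne0$ where $0<a<1$. Therefore $\tr W_\alpha(f_\alpha\circ a;\Lambda)\lesssim\eps\,\alpha^d(\eps/\alpha)^\theta$. For a small fixed $\eps$ we get $\tr D_\alpha(f_\alpha)\gtrsim\alpha^{d-\theta}$. Now apply the uniform boundedness principle in the space of $C^\theta$ functions supported in $[1/4,3/4]$. \qed

\subsection{Proof of Corollary \ref{EE}}
The function $\eta_\gamma$ satisfies \eqref{sobf} with exponent $\gamma$ if $\gamma<1$, and with any exponent less than $1$ if $\gamma\ge1$. The coefficient $\CB_d$ and Condition \ref{G} are the same for $\Lambda$ and its complement. So the positive statements follow from Theorem \ref{main} and Lemma \ref{auto}.

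Let $\gamma<1-1/d$, and let $\Lambda$ be the set from Theorem \ref{sharp}(i). The function $\eta_\gamma$ is operator concave on $[0,1]$, so the complement of $\Lambda$ contributes a non-negative amount to $\mathrm H_\gamma$. For small $c>0$ the function $\eta_\gamma-ct^\gamma$ is concave on $[0,1]$. Jensen's inequality in an eigenbasis of $W_\alpha(a;\Lambda)$ then gives
\[
\mathrm H_\gamma(\alpha\Lambda)\ge\tr D_\alpha(a,\Lambda;\eta_\gamma)\ge c\tr D_\alpha(a,\Lambda;t^\gamma).
\]
Hence $\alpha^{1-d}\mathrm H_\gamma(\alpha\Lambda)$ is unbounded. \qed

\end{document}
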